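\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ec{\mathcal{E}}
\def\Sc{\mathcal{S}}
\def\Fc{\mathcal{F}}
\def\ud{\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}

\title{Threshold policies for the slow server problem\\ with arbitrarily many speeds in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the slow server problem, jobs wait in one queue and are assigned without preemption to exponential servers of different speeds. A threshold policy is conjectured to be optimal. We consider a heavy traffic regime with one fast server and any number of pools of slow servers, in which the use of every pool affects the cost at leading order. The limit is a degenerate multidimensional singular control problem. For the discounted cost, and when the system would be unstable without its two slowest pools, we prove the threshold property exactly in this limit. We deduce that a threshold policy for the queue itself is optimal up to an additive constant, while the optimal cost tends to infinity. The proof combines convexity, a second order smooth-fit property and a supermartingale built from the first derivatives of the value function. Exact optimality in a fixed finite system remains open.
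\end{abstract}

\section{Introduction}

This paper deals with a classical problem in the control of queues. Jobs arrive in a Poisson stream and must be assigned to exponential servers of different speeds. An assignment cannot be undone, and the aim is to keep the number of jobs in the system small. When only slow servers are idle, it may be better to let a job wait. The \emph{threshold conjecture} says that, for each configuration of busy servers, it is optimal to use the fastest idle server exactly when the queue exceeds a level depending on that configuration.

The two-server problem was posed in \cite{LA} and solved in \cite{LK}; shorter proofs are in \cite{Wal,K95}. For any number of servers, thresholds are optimal when there are no arrivals \cite{ACGT} and when the arrival rate is small \cite{RM}. Weber \cite{We} discussed the general conjecture and showed that the threshold of a server can depend on the state of the slower ones. General proofs were proposed in \cite{Ry,LV}, but they are incomplete \cite{dVZ}, and Koole \cite{K22} presented the problem as open already for one fast and two identical slow servers. That case was recently settled in \cite{WA}, by propagating six inequalities through value iteration. Asymptotic results are available for many-server systems in which all speeds have the same order, see \cite{Ar,AG}. In the Halfin--Whitt regime of \cite{Ar}, for instance, it is asymptotically optimal to use the fastest idle server at once, so thresholds do not appear in the limit.

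Here we study a regime in which they do appear. There is one fast server and there are $K$ pools of slow servers, with $K$ and the speeds arbitrary. The queue length, the pool sizes and the thresholds all have the same order $n$. The limit is a singular control problem in dimension $K+1$, with noise in the queue length $x$ only. The remaining variables $z_1,\dots,z_K$ are the contents of the pools, and no reduction of dimension is made.

We show that the value function $v$ of this problem is $C^{1,1}$ (Proposition \ref{prop:C11}). We then prove the threshold property for each pool whose faster servers cannot carry the load by themselves, and for the slowest pool at every load (Theorem \ref{th:threshold}). For pools of the first kind we also show that one more job in the pool moves its threshold by at most one job. Theorem \ref{th:control} describes the optimal controls. Finally, the thresholds of the limit problem define a threshold policy for the original queue whose cost exceeds the optimal one, which is at least of order $n$, by a bounded amount (Theorem \ref{th:queue}). To our knowledge, these are the first results on the conjecture that allow arbitrarily many speeds in heavy traffic with nontrivial thresholds.

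These results fall short of the full conjecture in three ways. Exact optimality is obtained in the Brownian problem and not in a fixed finite system. The criterion is the discounted one. Loads so light that both of the two slowest pools could be removed are not covered.

The threshold property for pool $j$ follows from the inequality $v_{xz_j}\le v_{xx}$. Its discrete analogue is one of the multimodularity inequalities used in \cite{K95,WA}. We do not try to propagate it. Since $v$ is convex, it is enough to prove
\[
v_{z_jz_j}\le v_{xx},
\]
which involves no mixed derivative. To bound the left side, we carry a perturbation of $z_j$ along an optimal trajectory until pool $j$ is first used. At that time, smooth fit turns $v_{z_jz_j}$ into $v_{xx}$. The dynamic programming equation expresses $v_{xx}$ through first derivatives, and a suitable version of this expression is a supermartingale. This brings the estimate back to time zero. Bounding a second difference by reusing the control of the middle point is a standard device \cite{FS}. For second order smooth fit in convex singular control we refer to \cite{SS}, and to \cite{FP}, where that device is applied to a degenerate problem. The passage from the limit to the queue is a comparison of generators, as in \cite{BGH}.

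Section 2 introduces the two models. Section 3 contains the basic properties and the regularity of the value function. In Section 4 we prove the comparison of second derivatives and derive the structure of the solution. Section 5 returns to the queue. The existence of optimal controls is proved in the Appendix.

\section{The queue and the singular control problem}

Fix $K\ge1$, rates $\mu_1>\dots>\mu_K>0$, sizes $c_1,\dots,c_K>0$, and constants $\theta\in\R$, $\sigma>0$, $\rho>0$. For large $n$ such that all $nc_k$ are integers, the $n$-th system has
\begin{itemize}
\item[-] Poisson arrivals at rate $\frac{\sigma^2}{2}n^2+\theta n$;
\item[-] one fast exponential server of rate $\frac{\sigma^2}{2}n^2$;
\item[-] for each $k$, a pool of $nc_k$ exponential servers of rate $\mu_k$.
\end{itemize}
Let $Q_t$ be the number of jobs that are waiting or at the fast server, and let $B^k_t$ be the number of busy servers in pool $k$. A policy $\pi$ assigns waiting jobs to idle servers, without anticipation and without preemption. It may leave any server idle. Its cost is
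\begin{equation}\label{Jn}
J^n(\pi)=\E\int_0^\infty e^{-\rho t}\Big(Q_t+\sum_k B^k_t\Big)\ud t .
\end{equation}

We now define the problem which describes $(Q,B)/n$ for large $n$. Write $s=(x,z)\in\R\times\R^K$, let $e_0,e_1,\dots,e_K$ be the coordinate vectors, and set
\[
d_k:=e_k-e_0,\qquad f(s):=\theta e_0-\sum_k\mu_kz_ke_k,\qquad N(s):=x+\sum_kz_k .
\]
Let $W$ be a Brownian motion and $(\Fc_t)$ its augmented filtration. A control is a family $(L,I^1,\dots,I^K)$ of adapted, right-continuous, nondecreasing processes that vanish at $0^-$. The state $S=(X,Z)$ solves
\begin{equation}\label{state}
S_t=s+\int_0^tf(S_u)\,\ud u+(\sigma W_t+L_t)\,e_0+\sum_kI^k_t\,d_k,\qquad S_{0^-}=s .
\end{equation}
Here $L$ is the unused capacity of the fast server and $I^k$ is the amount loaded into pool $k$. The control is admissible if $X_t\ge0$ and $Z^k_t\le c_k$ for all $t\ge0$ and all $k$. The value function is
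\begin{equation}\label{value}
v(s):=\inf\ \E\int_0^\infty e^{-\rho t}N(S_t)\,\ud t,
\end{equation}
the infimum being over admissible controls.

The physical state space is $\Sc:=[0,\infty)\times\prod_k[0,c_k]$. It is convenient to define $v$ on the larger set $\Ec:=\R\times\prod_k(-\infty,c_k]$. We put $\Ec_m:=\{s\in\Ec: z_k\ge-m\text{ for all }k\}$. The sets $\Sc$ and $\Ec_m$ are invariant under admissible controls. The face
\[
\Sc_j:=\{s\in\Sc:\ z_k=c_k\text{ for all }k<j\}
\]
consists of the states in which every pool faster than $j$ is full. Our load condition for pool $j$ is
\begin{equation}\tag{H$_j$}
\gamma_j:=\theta-\sum_{k<j}\mu_kc_k\ \ge\ 0 .
\end{equation}

\begin{Remark}
In the $n$-th system, (H$_j$) says that the arrival rate is at least the total rate of the servers faster than pool $j$. Clearly (H$_j$) implies (H$_i$) for $i<j$. Thus (H$_K$) says that the system would be unstable without its slowest pool, and (H$_{K-1}$) says that it would be unstable without its two slowest pools.
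\end{Remark}

The letter $C$ denotes constants that depend only on the parameters fixed at the start of this section.

\section{Dynamic programming: basic properties and regularity}

\subsection{Two modifications of a control}

The first modification absorbs an excess $h>0$ in pool $k$. Take an admissible control and a stopping time $\tau$ (possibly $0^-$) with $Z^k_\tau+h\le c_k$. For $t\ge\tau$ put
\begin{equation}\label{absorb}
A_t:=\int_{(\tau,t]}e^{\mu_k(u-\tau)}\ud I^k_u,\qquad a_t:=e^{-\mu_k(t-\tau)}(h-A_t)^+,\qquad y_t:=\int_{(\tau,t]}e^{-\mu_k(u-\tau)}\ud(A_u\wedge h).
\end{equation}
Then $\ud a=-\mu_ka\,\ud t-\ud y$, $0\le\ud y\le\ud I^k$, and $a+y\le h$. Hence $S\pm(ae_k+ye_0)$ follows the dynamics \eqref{state} after $\tau$, with the nondecreasing process $I^k\mp y$ in place of $I^k$. Both processes respect the capacities, because
\[
Z^k_t+a_t=\max\big\{Z^k_t,\ e^{-\mu_k(t-\tau)}(Z^k_\tau+h)\big\}\le c_k .
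\]

The second modification gives priority to the faster of two pools $k<l$. Let $h\ge0$ and $z_k+h\le c_k$, and start from $s+h(e_k-e_l)$. Send the input $I^k+I^l$ to pool $k$ and let the overflow go to pool $l$. In formulas,
\[
G_t:=z_k+h+\int_{[0,t]}e^{\mu_ku}\ud(I^k+I^l)_u,\qquad O_t:=\sup_{u\le t}\,(G_u-c_ke^{\mu_ku})^+,
\]
with $\ud\tilde I^l:=e^{-\mu_kt}\ud O$ and $\tilde I^k:=I^k+I^l-\tilde I^l$. Both processes are nondecreasing and $X$ is unchanged. We have $\tilde Z^k_t=e^{-\mu_kt}(G_t-O_t)\le c_k$, and $\tilde I^l$ increases only when $\tilde Z^k=c_k$. Since $Z^k\le c_k$, we have $O_t\le h+\int_{[0,t]}e^{\mu_ku}\ud I^l_u$, which means $\tilde Z^k\ge Z^k$. The difference $D:=\tilde Z^k+\tilde Z^l-Z^k-Z^l$ solves
\begin{equation}\label{priority}
D'=-\mu_lD-(\mu_k-\mu_l)(\tilde Z^k-Z^k),\qquad D_0=0 .
\end{equation}
So $D\le0$ and $\tilde Z^l\le Z^l$. The new control is admissible, and it is strictly cheaper unless $\tilde Z^k\equiv Z^k$ almost surely.

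\subsection{First properties of the value function and of optimal controls}

Set $p_k:=1/(\rho+\mu_k)$, so that $p_1\le p_k$.

\begin{Lemma}\label{lem:basic}
The function $v$ is convex on $\Ec$, it satisfies $v(x,z)=v(x^+,z)$, and $|\rho v-N|\le C$ on $\Ec_2\cap\{x\ge0\}$. For $h>0$, whenever the points belong to $\Ec$,
\begin{gather}
0\le v(s+he_0)-v(s)\le h/\rho,\qquad p_kh\le v(s+he_k)-v(s)\le h/\rho,\label{lip}\\
v(s)\le v(s+hd_k),\qquad v(s+h(e_k-e_l))\le v(s)\quad(k<l).\label{mono}
\end{gather}
\end{Lemma}

\begin{proof}
The dynamics and the cost are linear and the constraints are convex, so $v$ is convex. From $x<0$ every admissible control has $L_0\ge-x$, which gives $v(x,z)=v(x^+,z)$. We have
\begin{equation}\label{dN}
\ud N(S_t)=\Big(\theta-\sum_k\mu_kZ^k_t\Big)\ud t+\sigma\,\ud W_t+\ud L_t,
\end{equation}
so $\rho v\ge N-C$. Taking $I=0$ and reflecting at $0$ gives $\rho v\le N+C$ on the stated set.

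An action at time $0$ gives the first inequality in \eqref{lip} and the first in \eqref{mono}. Using the same control from both starting points gives the second and third inequalities in \eqref{lip}. The fourth follows from \eqref{absorb}, and the last one in \eqref{mono} from \eqref{priority}.
\end{proof}

\begin{Proposition}\label{prop:exist}
An optimal control exists from every $s\in\Ec$. For every optimal control, $L$ is the minimal process that keeps $X$ nonnegative, and for $k<l$ the process $I^l$ increases only when $Z^k=c_k$.
\end{Proposition}

\begin{proof}
Existence is proved in the Appendix. Replacing $L$ by the minimal process lowers $X$ and leaves $Z$ unchanged, which gives the first property. For the second, apply \eqref{priority} with $h=0$. Optimality forces $\tilde Z^k\equiv Z^k$, hence $\tilde I^l=I^l$.
\end{proof}

Since $v$ is Lipschitz, the dynamic programming principle holds in its usual form (see \cite[Ch.\,VIII]{FS} and \cite{HS}). Let $\tau\le\tau'$ be bounded stopping times, with $\tau=0^-$ allowed. If $S$ follows \eqref{state} on $[\tau,\tau']$, stays in $\Ec$, and has $X\ge0$ on $[\tau,\tau')$, then
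\begin{equation}\label{DPP}
e^{-\rho\tau}v(S_\tau)\le\E\Big[\int_\tau^{\tau'}e^{-\rho t}N(S_t)\,\ud t+e^{-\rho\tau'}v(S_{\tau'})\,\Big|\,\Fc_\tau\Big].
\end{equation}
Equality holds for optimal trajectories. A negative value of $X_{\tau'}$ is allowed because $v(x,z)=v(x^+,z)$.

We denote second differences by
\[
\delta^2v(s;\eta):=v(s+\eta)+v(s-\eta)-2v(s)\ \ge0 .
\]

\begin{Lemma}\label{lem:transport}
Let $S$ be optimal, let $a,y$ be as in \eqref{absorb}, and let $\omega\in\{0,1\}$. Put $\eta_t:=a_te_k+(y_t-\omega h)e_0$. If $X_t\ge|y_t-\omega h|$ on $[\tau,\tau')$, then
\[
e^{-\rho\tau}\delta^2v\big(S_\tau;h(e_k-\omega e_0)\big)\le\E\big[e^{-\rho\tau'}\delta^2v(S_{\tau'};\eta_{\tau'})\,\big|\,\Fc_\tau\big].
\]
\end{Lemma}

\begin{proof}
Add the inequalities \eqref{DPP} for $S+\eta$ and $S-\eta$, and subtract twice the equality for $S$. The running costs cancel because $N$ is linear.
\end{proof}

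\subsection{Regularity and the dynamic programming equation}

\begin{Lemma}\label{lem:xx}
There is a constant $C_0$ such that $\delta^2v(s;he_0)\le C_0h^2$ on $\Ec_2$ for all $h>0$. Consequently $v(\cdot,z)\in C^{1,1}(\R)$ and $0\le v_x\le C_0x^+$ on $\Ec_2$.
\end{Lemma}

\begin{proof}
Let $S$ be optimal and let $\tau$ be a bounded stopping time or $0^-$. Let $\vartheta$ be the exit time of $\sigma(W_{\tau+\cdot}-W_\tau)$ from $(-h,h)$, and let $\xi=\pm h$ be the exit position. Then $\E\vartheta=h^2/\sigma^2$ and $\E\vartheta^2\le Ch^4$. Put $F:=\int_\tau^{\tau+\vartheta}f(S_u)\,\ud u$.

By \eqref{lip} and \eqref{mono}, removing the actions taken in $(\tau,\tau+\vartheta]$ can only lower the value:
\[
v(S_{\tau+\vartheta})\ge v(S_\tau+\xi e_0+F).
\]
By the equality in \eqref{DPP}, the process $v(S_t)-\int_0^t(\rho v-N)(S_u)\,\ud u$ is a martingale. Optional stopping and Fatou's lemma give
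\begin{equation}\label{exit}
\tfrac12\delta^2v(S_\tau;he_0)\le\E\Big[\int_\tau^{\tau+\vartheta}(\rho v-N)(S_u)\,\ud u+v(S_\tau+\xi e_0)-v(S_\tau+\xi e_0+F)\,\Big|\,\Fc_\tau\Big].
\end{equation}
By Lemma \ref{lem:basic} the right side is at most $C\E\vartheta$. Taking $\tau=0^-$ proves the first claim. The rest follows from convexity and from the fact that $v(\cdot,z)$ is constant on $(-\infty,0]$.
\end{proof}

We write $v_k$ for $\partial v/\partial z_k$ and define, for the moment almost everywhere,
\[
R_k:=v_k-v_x,\qquad \Phi:=\rho v-N-f\cdot Dv,\qquad x_*:=p_1/C_0 .
\]
The function $R_k\ge0$ is the marginal loss from loading pool $k$. Applying \eqref{DPP} with the null control at the points where the convex function $v$ is twice differentiable gives
\begin{equation}\label{sub}
\tfrac{\sigma^2}{2}v_{xx}\ge\Phi\qquad\text{a.e. in }\Ec\cap\{x>0\}.
\end{equation}

Let $v^\eps(s):=\int v(s+\eps w)\phi(w)\,\ud w$, where $\phi$ is a smooth probability density supported in $(0,1)\times(-1,0)^K$. Put $R^\eps_k:=v^\eps_k-v^\eps_x$. By \eqref{sub},
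\[
\rho v^\eps-f\cdot Dv^\eps-\tfrac{\sigma^2}{2}v^\eps_{xx}\le N+C\eps\qquad\text{on }\Ec_1\cap\{x\ge0\}.
\]
Take an optimal trajectory that starts in this set. For a function $g$, let $\overline g_t$ be the average of $g$ over the segment $[S_{t-},S_t]$. Apply It\^o's formula to $e^{-\rho t}v^\eps(S_t)$ and compare with the equality in \eqref{DPP}. Since $|v^\eps-v|\le C\eps$, we get for every $t$
\begin{equation}\label{ito}
\E\int_{[0,t]}e^{-\rho u}\Big(\overline{v^\eps_x}\,\ud L+\sum_k\overline{R^\eps_k}\,\ud I^k\Big)\le C\eps .
\end{equation}
All the integrands are nonnegative, and $R^\eps_k\ge p_1-C_0(x+\eps)$. Letting $\eps\to0$ shows that
\begin{equation}\label{noload}
X_t\ge x_*\qquad\text{for }\ud I^k\text{-a.e. }t,\ \text{ a.s., for every }k .
\end{equation}

\begin{Proposition}\label{prop:C11}
The gradient of $v$ is Lipschitz on $\Ec_1$. Moreover,
\begin{equation}\label{order}
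0\le R_1\le\dots\le R_K\le1/\rho,\qquad\text{and}\qquad R_k(s)=0\ \Longrightarrow\ x\ge x_* .
\end{equation}
\end{Proposition}

\begin{proof}
Fix $k$ and $h\le\min\{1,x_*/2\}$. Let $M$ be the supremum of $\delta^2v(s;h'e_k)$ over $s\in\Ec_1$ and $0\le h'\le h$ with $z_k+h'\le c_k$. It is finite by \eqref{lip}, and we may restrict to $x\ge0$.

Take such $s$ and $h'$ and an optimal trajectory from $s$. Put
\[
T:=\inf\{t:I^k_t>0\},\qquad\tau':=\inf\{t\ge T:X_t\le h\}.
\]
In \eqref{absorb}, with excess $h'$ and $\tau=0^-$, we have $y=0$ before $T$ and $y\le h$ afterwards. So Lemma \ref{lem:transport} applies with $\omega=0$ up to $\tau'\wedge t$. On $\{\tau'<\infty\}$ we have $X_{\tau'}\le h$, and Lemma \ref{lem:xx} gives
\[
\delta^2v(S_{\tau'};\eta_{\tau'})\le\delta^2v(S_{\tau'};a_{\tau'}e_k)+2C_0h^2\le M+2C_0h^2 .
\]
By \eqref{noload}, $X_T\ge x_*$ on $\{T<\infty\}$, and no loading takes $X$ below $x_*$. Hence $\tau'\ge\zeta$, where $\zeta>0$ is the first time at which $\theta t+\sigma W_t$ lies $x_*/2$ below its running maximum. Letting $t\to\infty$ we obtain
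\[
M\le\E[e^{-\rho\zeta}]\,(M+2C_0h^2),
\]
so $M\le Ch^2$.

Together with Lemma \ref{lem:xx}, this shows that the distributional Hessian of $v$ has a bounded diagonal. It is nonnegative by convexity, so it is bounded. Finally, \eqref{order} follows from \eqref{lip}, \eqref{mono} and $v_x\le C_0x^+$.
\end{proof}

In particular $\Phi$ is Lipschitz on $\Sc$. The next result collects what we need from the dynamic programming equation.

\begin{Proposition}\label{prop:HJB}
Let $S$ be an optimal trajectory starting in $\Sc$.
\begin{enumerate}
\item For every $z\in\prod_k[0,c_k]$, we have $\frac{\sigma^2}{2}v_{xx}(x,z)\ge\Phi(x,z)$ at each $x>0$ where $v_{xx}$ exists.
\item Almost surely, $v(S_{t-})=v(S_t)$ for all $t$, and for $\ud I^k$-a.e. $t$ the function $R_k$ vanishes on $[S_{t-},S_t]$.
\item For every bounded stopping time $\tau$,
\[
\tfrac{\sigma^2}{2}h^{-2}\delta^2v(S_\tau;he_0)\le\Phi(S_\tau)+\eps_h,\qquad\text{with }\ \E|\eps_h|\to0\text{ as }h\downarrow0 .
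\]
\item Equality holds in item 1 if $R_k(x,z)>0$ for every $k$ with $z_k<c_k$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Integrate \eqref{sub} in $x$. The resulting inequality extends to every $z$ by continuity of $v_x$ and $\Phi$.

2. Letting $\eps\to0$ in \eqref{ito} gives $\overline{v_x}=0$ for $\ud L$-a.e. $t$, and $\overline{R_k}=0$ for $\ud I^k$-a.e. $t$. Both claims follow, since $R_k$ is continuous and nonnegative.

3. Because $v\in C^{1}$ and $S$ is right-continuous, the quantity inside the expectation in \eqref{exit} equals $\vartheta\,(\Phi(S_\tau)+r_h)$, where $r_h$ is bounded and tends to $0$ in probability. Divide by $\E\vartheta=h^2/\sigma^2$ and use $\E\vartheta^2\le Ch^4$.

4. By item 2 and Proposition \ref{prop:exist}, an optimal control from such a point has no jump at time $0$. So item 3 with $\tau=0$ gives the reverse inequality.
\end{proof}

\section{Smooth fit and the structure of the solution}

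\subsection{The first loading time and smooth fit}\label{sub:T}

Throughout this subsection and the next, we fix $j$ and $s\in\Sc$ with $z_j<c_j$ and $R_j(s)>0$. We let $S$ be an optimal trajectory from $s$ and put
\[
T:=\inf\{t\ge0:I^j_t>0\}.
\]

\begin{Lemma}\label{lem:T}
Almost surely $T>0$, and no pool $l\ge j$ is loaded on $[0,T)$. On $\{T<\infty\}$ we have $R_j(S_{T-})=R_j(S_T)=0$, and hence $X_{T-}\wedge X_T\ge x_*$.
\end{Lemma}

\begin{proof}
Before $T$ we have $Z^j\le z_j<c_j$, so the slower pools are not loaded, by Proposition \ref{prop:exist}.

Let $T<\infty$. If $I^j$ jumps at $T$, then $R_j$ vanishes at $S_{T-}$ and $S_T$ by Proposition \ref{prop:HJB}(2). Otherwise $\ud I^j$ charges every interval $(T,T+\eps)$, so $R_j(S_T)=0$ by right-continuity. In this case $Z^j_T<c_j$. By \eqref{lip} and \eqref{mono},
\[
v(S_{T-}+rd_j)\le v(S_T+rd_j)\qquad\text{for small }|r|,
\]
with equality at $r=0$. The derivatives at $r=0$ therefore agree, and $R_j(S_{T-})=0$. Since $R_j(S_{0^-})>0$, this also shows that $T>0$. The last claim follows from \eqref{order}.
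\end{proof}

Stopping times of the Brownian filtration are predictable. So there are bounded stopping times $\tau_i<T$ with $\tau_i\uparrow T$. By Lemma \ref{lem:T} and bounded convergence,
\begin{equation}\label{Rto0}
\E\big[e^{-\rho\tau_i}R_j(S_{\tau_i})\big]\to0 .
\end{equation}
For $e$ in the span of $e_0$ and $e_j$, define
\[
q_i(e):=\limsup_{h\downarrow0}\ h^{-2}\,\E\big[e^{-\rho\tau_i}\delta^2v(S_{\tau_i};he)\big].
\]
This function is nonnegative, even, convex and homogeneous of degree two, so $\sqrt{q_i}$ is a seminorm. Also $q_i(e)\le C|e|^2$ by Proposition \ref{prop:C11}. The next lemma is the smooth-fit property: the second derivative in the direction of loading vanishes as the trajectory approaches the loading region.

\begin{Lemma}\label{lem:fit}
We have $q_i(d_j)\to0$ as $i\to\infty$.
\end{Lemma}

\begin{proof}
Fix $\eps>0$ and put $\tau_i':=(\tau_i+\eps)\wedge\inf\{t\ge\tau_i:X_t\le x_*/2\}$. For small $h$, Lemma \ref{lem:transport} applies between $\tau_i$ and $\tau_i'$, with $k=j$ and $\omega=1$. We always have $|\eta_{\tau_i'}|\le2h$.

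On $\{T<\tau_i'\}$ we have $A_{\tau_i'}>0$. As soon as $h\le A_{\tau_i'}$, we get $a_{\tau_i'}=0$ and $he^{-\mu_j\eps}\le y_{\tau_i'}\le h$, so that $|\eta_{\tau_i'}|\le\mu_j\eps h$. Proposition \ref{prop:C11} and bounded convergence give
\[
q_i(d_j)\le C\eps^2+C\,\E\big[e^{-\rho\tau_i}\mathbf 1_{\{T\ge\tau_i'\}}\big].
\]
On $\{T<\infty\}$ we have $T<\tau_i'$ for large $i$, because $X_{T-}\wedge X_T\ge x_*$. On $\{T=\infty\}$ we have $\tau_i\to\infty$. So the last expectation tends to $0$, and $\eps$ is arbitrary.
\end{proof}

\subsection{A supermartingale and two estimates}

Define
\[
\Upsilon:=\rho v-N+\sum_{l\ge j}\mu_lz_lv_l-\gamma_jv_x .
\]
Then $\Phi-\Upsilon=\sum_{k<j}\mu_k(z_kv_k-c_kv_x)$. By \eqref{order} and $v_k\ge0$,
\begin{equation}\label{PhiUps}
\Phi\le\Upsilon+CR_j\quad\text{on }\Sc,\qquad\qquad\Phi\ge\Upsilon\quad\text{on }\Sc_j .
\end{equation}

\begin{Lemma}\label{lem:super}
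Under {\rm(H$_j$)}, $\E[e^{-\rho\tau}\Upsilon(S_\tau)]\le\Upsilon(s)$ for every bounded stopping time $\tau<T$.
\end{Lemma}

\begin{proof}
We treat the three parts of $\Upsilon$ in turn. The equality in \eqref{DPP}, together with \eqref{dN} and $\ud L\ge0$, gives
\begin{equation}\label{s1}
\E\big[e^{-\rho\tau}(\rho v-N)(S_\tau)\big]\le(\rho v-N)(s)+\E\int_0^\tau e^{-\rho t}\Big(\sum_k\mu_kZ^k_t-\theta\Big)\ud t .
\end{equation}

Let $l\ge j$. Apply \eqref{DPP} to $S_t-he^{-\mu_lt}e_l$, subtract the equality for $S$, divide by $h$ and let $h\downarrow0$. This yields
\[
v_l(s)\ge\E\Big[\int_0^\tau e^{-(\rho+\mu_l)t}\ud t+e^{-(\rho+\mu_l)\tau}v_l(S_\tau)\Big].
\]
By Lemma \ref{lem:T}, $Z^l_t=z_le^{-\mu_lt}$ on $[0,\tau]$. Multiplying by $\mu_lz_l\ge0$ we obtain
\begin{equation}\label{s2}
\E\big[e^{-\rho\tau}\mu_lZ^l_\tau v_l(S_\tau)\big]\le\mu_lz_lv_l(s)-\E\int_0^\tau e^{-\rho t}\mu_lZ^l_t\,\ud t .
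\end{equation}

In the same way, \eqref{DPP} applied to $S+he_0$ gives $v_x(s)\le\E[\int_0^\tau e^{-\rho t}\ud t+e^{-\rho\tau}v_x(S_\tau)]$. Since $\gamma_j\ge0$,
\begin{equation}\label{s3}
-\gamma_j\E\big[e^{-\rho\tau}v_x(S_\tau)\big]\le-\gamma_jv_x(s)+\gamma_j\E\int_0^\tau e^{-\rho t}\ud t .
\end{equation}
Add \eqref{s1}, \eqref{s2} for all $l\ge j$, and \eqref{s3}. The integrands add up to $e^{-\rho t}\sum_{k<j}\mu_k(Z^k_t-c_k)$, which is nonpositive.
\end{proof}

\begin{Proposition}\label{prop:key}
Under {\rm(H$_j$)},
\[
\tfrac{\sigma^2}{2}\limsup_{h\downarrow0}h^{-2}\delta^2v(s;he_j)\le\Upsilon(s).
\]
\end{Proposition}

\begin{proof}
Let $h<c_j-z_j$. Apply Lemma \ref{lem:transport} with $\omega=0$ between $0^-$ and $\tau_i$, where $y=0$. By convexity,
\[
\delta^2v(s;he_j)\le\E\big[e^{-\rho\tau_i}\delta^2v(S_{\tau_i};he^{-\mu_j\tau_i}e_j)\big]\le\E\big[e^{-\rho\tau_i}\delta^2v(S_{\tau_i};he_j)\big].
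\]
So the upper limit in the statement is at most
\[
q_i(e_j)\le\Big(\sqrt{q_i(e_0)}+\sqrt{q_i(d_j)}\Big)^2 .
\]
By Proposition \ref{prop:HJB}(3), \eqref{PhiUps} and Lemma \ref{lem:super},
\[
\tfrac{\sigma^2}{2}q_i(e_0)\le\E\big[e^{-\rho\tau_i}\Phi(S_{\tau_i})\big]\le\Upsilon(s)+C\,\E\big[e^{-\rho\tau_i}R_j(S_{\tau_i})\big].
\]
Let $i\to\infty$, using \eqref{Rto0} and Lemma \ref{lem:fit}.
\end{proof}

We also need a first order estimate, which holds at every load.

\begin{Lemma}\label{lem:first}
Let $\zeta$ be a stopping time such that $X$ is bounded below by a positive constant on $[0,\zeta\wedge T)$. Then
\[
R_j(s)\le\E\big[e^{-\rho\zeta}R_j(S_\zeta)\mathbf 1_{\{\zeta<T\}}\big]-p_j\,\E\big[e^{-\rho(\zeta\wedge T)}\big(1-e^{-\mu_j(\zeta\wedge T)}\big)\big].
\]
\end{Lemma}

\begin{proof}
Put $\tau:=\zeta\wedge\tau_i$. For small $h$ we may apply \eqref{DPP} on $[0,\tau]$ to $S_t+h(e^{-\mu_jt}e_j-e_0)$, whose running cost is at most that of $S$. Subtracting the equality for $S$ and letting $h\downarrow0$ gives
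\[
R_j(s)\le\E\big[e^{-\rho\tau}(e^{-\mu_j\tau}v_j-v_x)(S_\tau)\big]\le\E\big[e^{-\rho\tau}\big(R_j(S_\tau)-p_j(1-e^{-\mu_j\tau})\big)\big].
\]
Let $i\to\infty$ and use Lemma \ref{lem:T}.
\end{proof}

\subsection{The thresholds}

We can now prove the first main result. For $z$ with $z_k=c_k$ for all $k<j$, put
\[
b_j(z):=\inf\{x\ge0:R_j(x,z)=0\}.
\]

\begin{Theorem}[Threshold structure]\label{th:threshold}
We have $x_*\le b_j\le C$ for every $j$. Moreover:
\begin{enumerate}
\item Assume {\rm(H$_j$)}. Let $(x,z)$ and $(x',z')$ in $\Sc_j$ satisfy $z'_l=z_l$ for $l\ne j$. Then
\begin{equation}\label{cone}
x'-x\ge|z_j'-z_j|\quad\Longrightarrow\quad R_j(x',z')\le R_j(x,z).
\end{equation}
In particular $|b_j(z')-b_j(z)|\le|z'_j-z_j|$, and on $\Sc_j$
\begin{equation}\label{thr}
R_j(x,z)=0\quad\Longleftrightarrow\quad x\ge b_j(z).
\end{equation}
\item For $j=K$, the equivalence \eqref{thr} holds on $\Sc_K\cap\{z_K<c_K\}$ for every $\theta\in\R$.
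\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Bounds on $b_j$.} The lower bound is in \eqref{order}. By convexity and $|\rho v-N|\le C$, we have $v_x\ge1/\rho-C/x$ on $\Sc$, hence $R_j\le C/x$.

Suppose that $z_j<c_j$ and $R_j(s)>0$, with $x$ large. Let $\zeta:=1\wedge\inf\{t:|\sigma W_t|=1\}$. Since $I^k_1\le c_k(1+\mu_k)$, we have $X\ge x-C$ on $[0,\zeta]$. Also
\[
\P(\zeta<T)\le\E\big[\sigma^2W_{\zeta\wedge T}^2+\zeta\wedge T\big]=(1+\sigma^2)\,\E[\zeta\wedge T].
\]
Lemma \ref{lem:first} gives
\[
R_j(s)\le\Big(\frac{C}{x-C}-\kappa\Big)\E[\zeta\wedge T]
\]
with a constant $\kappa>0$. This is a contradiction once $x$ exceeds a constant. The case $z_j=c_j$ follows by continuity.

\smallskip
1. Fix the coordinates $z_l$, $l>j$, and regard $v$ on $\Sc_j$ as a $C^{1,1}$ function of $(x,z_j)$. Consider a point of $(0,\infty)\times(0,c_j)$ at which its gradient is differentiable. Almost every point has this property.

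If $R_j>0$ there, then Proposition \ref{prop:key}, \eqref{PhiUps} and Proposition \ref{prop:HJB}(1) give
\[
\tfrac{\sigma^2}{2}v_{jj}\le\Upsilon\le\Phi\le\tfrac{\sigma^2}{2}v_{xx}.
\]
If $R_j=0$ there, then $R_j$ has a minimum, so $v_{jj}=v_{xj}=v_{xx}$. In both cases
\[
(\partial_x+\partial_{z_j})R_j=v_{jj}-v_{xx}\le0 .
\]
By convexity we also have
\[
(\partial_x-\partial_{z_j})R_j=-(v_{jj}-2v_{xj}+v_{xx})\le0 .
\]
Since $R_j$ is Lipschitz, these two inequalities imply \eqref{cone}. The other assertions follow from \eqref{cone} and $R_j\ge0$.

\smallskip
2. Let $s^0=(x^0,z)\in\Sc_K$ with $z_K<c_K$ and $R_K(s^0)=0$. By \eqref{order}, all $R_k$ vanish at $s^0$. By convexity, $s^0$ minimizes $v$ on the slice $\{N=N(s^0)\}\cap\Ec$.

Suppose that $R_K(s)>0$ for some $s=(x,z)$ with $x>x^0$. Use the notation of Subsection \ref{sub:T} with $j=K$, and put $\zeta:=\inf\{t:N(S_t)\le N(s^0)\}$. Before $T$ we have $Z^k\le z_k$ for all $k$. Hence $X\ge x^0\ge x_*$ on $[0,\zeta\wedge T)$.

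The process $N(S)$ has no downward jumps. So on $\{\zeta<T\}$ the point $S_\zeta$ lies in the slice, and $s^0$ is obtained from it by loading. By \eqref{mono}, $S_\zeta$ also minimizes $v$ on the slice. Since $Z^K_\zeta<c_K$, this gives $R_K(S_\zeta)=0$. Lemma \ref{lem:first} now yields $R_K(s)\le0$, a contradiction.
\end{proof}

\subsection{Optimal controls}

The second main result says that an optimal control keeps the queue below the threshold of the fastest pool that is not full, and loads that pool only when the threshold is reached.

\begin{Theorem}[Optimal control]\label{th:control}
Assume {\rm(H$_K$)}. Every optimal control from a point of $\Sc$ has the following properties.
\begin{enumerate}
\item Almost surely, $L$ increases only when $X=0$, and for $\ud I^j$-a.e. $t$ we have $S_t\in\Sc_j$ and $X_t\ge b_j(Z_t)$.
\item For each $t>0$, almost surely, if $j$ is the first index with $Z^j_t<c_j$, then $X_t\le b_j(Z_t)$.
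\end{enumerate}
\end{Theorem}

\begin{proof}
Item 1 follows from Proposition \ref{prop:exist}, Proposition \ref{prop:HJB}(2) and \eqref{thr}.

For item 2, write $S_t=(x,z)$, let $j$ be as in the statement, and suppose that $x>b_j(z)$. We first note that $z_l<c_l$ for all $l>j$. Indeed, if $z_l=c_l$, then $\ud I^l$ charges every interval $(t-\eps,t]$. By Proposition \ref{prop:exist}, $Z^j$ equals $c_j$ somewhere in each of these intervals. As $Z^j$ has no downward jumps, this forces $z_j=c_j$.

Choose $a>0$ with $3a\le x-b_j(z)$ and $a\le c_j-z_j$. Let $s'=(x',z)$ with $|x'-x|\le a$. By \eqref{cone}, $R_j$ vanishes on the segment from $s'$ to $s'+ad_j$, so $v(s')=v(s'+ad_j)$.

The gradients at these two points also agree. For $v_x$ and for $v_l$, $l>j$, this holds because $v\le v(\cdot+ad_j)$, with equality at $s'$. For $k\le j$ we have $v_k=v_x$ at both points, by \eqref{order}. Therefore $\Phi(s'+ad_j)=\Phi(s')+a\mu_jv_j(s')$. Proposition \ref{prop:HJB}(1), applied at the points $s'+ad_j$, gives
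\[
\tfrac{\sigma^2}{2}\liminf_{h\downarrow0}h^{-2}\delta^2v(S_t;he_0)\ge\Phi(S_t)+a\mu_jp_j>\Phi(S_t).
\]
By Proposition \ref{prop:HJB}(3), this happens with probability zero.
\end{proof}

\begin{Remark}
The load condition enters the proof only through \eqref{s3}. If $\gamma_j<0$, one would have to remove a job from the queue instead of adding one, and this is impossible when the queue is empty. We do not know whether \eqref{thr} holds for all pools at lighter loads.
\end{Remark}

\section{Near optimality of thresholds in the queue}

We return to the $n$-th system of Section 2. Define the policy $\pi^n$ as follows. The fast server works whenever $Q\ge1$. At time $0$ and after each arrival or departure, repeat the following step as long as it applies:
\begin{quote}
if $j$ is the fastest pool with an idle server and $Q\ge n\,b_j(B/n)-\frac32$, assign one waiting job to pool $j$.
\end{quote}
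This is a threshold policy in the sense of the conjecture. Since $b_j\ge x_*$, the condition implies $Q\ge2$ when $n>5/(2x_*)$, so a waiting job is available.

\begin{Theorem}[Threshold policies in the queue]\label{th:queue}
Assume that $K=1$ or that {\rm(H$_{K-1}$)} holds. There is a constant $C$ such that, for all large $n$ and every initial state $(Q,B)$,
\[
n\,v(s)-C\ \le\ \inf_\pi J^n(\pi)\ \le\ J^n(\pi^n)\ \le\ n\,v(s)+C,\qquad s:=\tfrac1n\big(Q+\tfrac12,B\big).
\]
Moreover $\inf_\Sc v>0$, so the relative loss of $\pi^n$ is $O(1/n)$, uniformly in the initial state.
\end{Theorem}

\begin{proof}
Put $h:=1/n$ and $S^n_t:=h(Q_t+\frac12,B_t)$. Then
\[
\E\int_0^\infty e^{-\rho t}N(S^n_t)\,\ud t=hJ^n(\pi)+\frac{h}{2\rho}.
\]
Suppose first that the fast server works whenever $Q\ge1$. Arrivals and departures act on $v$ through the generator
\begin{align*}
\mathcal A^nv(s)={}&\frac{\sigma^2}{2h^2}\Big[v(s+he_0)-v(s)+\mathbf 1_{\{Q\ge1\}}\big(v(s-he_0)-v(s)\big)\Big]\\
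&+\frac\theta h\big[v(s+he_0)-v(s)\big]+\sum_k\frac{\mu_kz_k}{h}\big[v(s-he_k)-v(s)\big].
\end{align*}
By Proposition \ref{prop:C11}, the second line equals $f\cdot Dv(s)+O(h)$.

The first line is $\sigma^2/2$ times an average of $v_{xx}(\cdot,z)$ over the window $((x-h)^+,x+h)$. This is clear when $Q\ge1$. When $Q=0$ we have $x=h/2$. Since $v_x(0,z)=0$, the bracket is then
\[
\int_{h/2}^{3h/2}\int_0^yv_{xx}(r,z)\,\ud r\,\ud y,
\]
and the total weight in this integral is $h^2$.

Since $\Phi$ is Lipschitz, Proposition \ref{prop:HJB}(1) gives
\begin{equation}\label{gen}
\mathcal A^nv-\rho v+N\ge-Ch\qquad\text{at every state}.
\end{equation}
By Proposition \ref{prop:HJB}(4), the left side is also at most $Ch$ whenever $R_k>0$ on the window for every pool $k$ that is not full.

\smallskip
\emph{Lower bound.} Take any policy. Leaving the fast server idle only increases the generator, because $v$ is nondecreasing in $x$. An assignment to pool $k$ moves $S^n$ by $hd_k$, which does not decrease $v$. Dynkin's formula and \eqref{gen} therefore give $v(s)\le hJ^n(\pi)+Ch$. There is no term at infinity, since $v$ is Lipschitz and $\E Q_t$ grows at most linearly.

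\smallskip
\emph{Upper bound.} By Theorem \ref{th:threshold}, \eqref{thr} holds for every $j$ at the states with $z_j<c_j$. Under $\pi^n$, between events, either all pools are full or $x+h<b_j(z)$, where $j$ is the fastest pool that is not full. In the latter case $R_k\ge R_j>0$ on the window for all $k\ge j$, by \eqref{order}. So in both cases
\[
\mathcal A^nv-\rho v+N\le Ch .
\]
When $\pi^n$ assigns a job to pool $j$, we have $x+h\ge b_j(z)$, so $R_j(x+h,z)=0$ by \eqref{thr}. Since $R_j$ is Lipschitz, the assignment increases $v$ by at most $Ch^2$.

The number of assignments to the pools up to time $t$ is at most $n\sum_kc_k$ plus the number of departures from the pools. Its expectation is at most $Cn(1+t)$. The expected discounted sum of all these increases is thus at most $Ch$. Dynkin's formula gives $hJ^n(\pi^n)\le v(s)+Ch$.

\smallskip
Finally, $v\ge v(0)$ on $\Sc$ by \eqref{lip}. Along an optimal trajectory from $0$, the process $N(S)$ is nonnegative, and by \eqref{dN} it is not identically zero. Hence $v(0)>0$.
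\end{proof}

\begin{Remark}
The convexity of $v$ comes from averaging two controls, which is not possible with indivisible jobs. For this reason our argument gives only the bounded loss of Theorem \ref{th:queue} in the finite system, and not exact optimality.
\end{Remark}

\appendix
\section{Appendix}

\noindent\textbf{Proof of existence in Proposition \ref{prop:exist}.} Take a minimizing sequence of controls. For each admissible control,
\[
I^k_t=Z^k_t-z_k+\mu_k\int_0^tZ^k_u\,\ud u\le c_k+|z_k|+\mu_kc_kt .
\]
We may assume that $L$ is minimal, so that $L_t\le|x|+|\theta|t+\sigma\sup_{u\le t}|W_u|+\sum_kI^k_t$. The sequence is then bounded in $L^2(\P\otimes e^{-\rho t}\ud t)$.

By Mazur's lemma, suitable convex combinations of its tails converge in this space and almost everywhere. They are admissible and minimizing, because the problem is linear. As in \cite[Sec.\,4]{KS}, the limit has a version that is adapted, right-continuous and nondecreasing. The state depends linearly and continuously on the control in this space. So the limit satisfies the constraints almost everywhere, hence at all times by right-continuity, and its cost is $v(s)$. \hfill$\Box$

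\end{document}
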